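\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rss}{\rho_{\mathrm{ss}}}
\newcommand{\rth}{\rho_{\mathrm{th}}}
\newcommand{\Dtr}{D_{\mathrm{tr}}}
\newcommand{\td}{t_{\mathrm{d}}}
\newcommand{\tP}{t_{\mathrm{P}}}

\begin{document}

\title{Optimal Scaling of the Quantum Pontus--Mpemba Effect in Dissipative Quasiperiodic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Pontus--Mpemba effect, a detour through an auxiliary state shortens relaxation even when the detour is included in the total time. The effect was recently found numerically in dephased quasiperiodic chains of fixed length. We prove that the gain diverges with the length $L$ and determine its order. In the mosaic chain, a localized state needs a time of order $L^2$ to come within a fixed trace distance of the maximally mixed state. If the same chain is first coupled to on-site Ohmic baths at any temperature, treated in the secular approximation, the total time from every eigenstate is bounded independently of $L$. No bounded generator gives a gain of larger order. With a quasi-local bath, which obeys a light cone, the total time from every initial state is $O(L\ln L)$, within a logarithm of the light-cone limit. The preparation bounds hold for every bounded potential with some absolutely continuous spectrum, whereas the secular protocol remains diffusive if all eigenstates are uniformly localized. A diverging gain is also obtained for power-law hopping with any exponent $a\ge1$, using a short-range auxiliary Hamiltonian.
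\end{abstract}

\maketitle

\section{Introduction}

The time a system takes to equilibrate is not fixed by its initial distance from equilibrium. The best known example is the Mpemba effect, in which a hot sample cools faster than a warm one~\cite{ME,LuRaz}. Quantum versions have been predicted for closed and open systems and observed with trapped ions~\cite{Ares,Joshi}. For Lindblad dynamics the usual explanation is spectral: a state with little weight on the slowest Liouvillian mode overtakes a state with more~\cite{Carollo}. In large systems the slow modes are hydrodynamic, and initial states can be designed to avoid them~\cite{Muller,Nishanth}.

The Pontus--Mpemba effect (PME) of Nava and Egger~\cite{Nava} compares two routes from one initial state. The first follows the target dynamics throughout. The second begins with an auxiliary evolution, whose duration counts toward its total time. Realizations include the Liouvillian skin effect~\cite{Longhi} and optimized multistep protocols~\cite{Peluso}. Recently, a gain exponential in the system size was derived for a chain with spin-selective disorder and loss at one end~\cite{SongExp}. There the direct time is exponentially long and the controlled time scales as $L^3$.

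Quasiperiodic lattices, in which localized and extended eigenstates can coexist, also show Mpemba crossings~\cite{Dong,Xu}. Song \emph{et al.}~\cite{Song} found a PME in the dephased mosaic chain~\cite{Mosaic} and in a chain with power-law hopping~\cite{Deng}, using a thermal bath as the first stage. Their evidence is numerical, for selected eigenstates at $L=40$ and $L=90$. They attribute the effect to a smaller overlap with the slowest mode, which changes the prefactor of the late-time decay. This leaves open whether the effect survives in long chains, how large it can be, and what role the mobility edge plays.

In this work we answer these questions with proofs. For localized eigenstates of the mosaic chain, the thermal detour changes the relaxation time from order $L^2$ to order one. This is the largest possible gain, since we also show that bulk dephasing never takes longer than $O(L^2)$. If the bath must respect a light cone, the time is $O(L\ln L)$ and cannot be less than order $L$. Two facts produce the gain. The extended states carry a particle across the chain while the bath acts, and the resulting Gibbs state is too uniform to feel the diffusive bottleneck.

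Several ingredients have precedents. Diffusion under dephasing is well established~\cite{Znidaric,Ghosh,Frohlich}, as is its long-range counterpart~\cite{Catalano}. Temme~\cite{Temme} proved a size-independent gap for the secular generator of the \emph{clean} chain with density couplings, and Ref.~\cite{Basso} compares the decay of coherences and populations for general secular generators. Weak decoherence is known to accelerate mixing on clean cycles~\cite{Kendon,Fedichkin}, and a general theory of such accelerations is given in Ref.~\cite{LiLu}. Transport by activation to a mobility edge is Mott's picture~\cite{Mott}. Our transfer-matrix estimates come from Refs.~\cite{LastSimon,ALS}. The new steps are the thermalization bounds derived from absolutely continuous spectrum alone (Theorem~\ref{thm:prep}) and the two-sided bounds on the complete protocol (Theorem~\ref{thm:main}).

\section{Theoretical framework}

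We consider one particle on an open chain with sites $j=1,\dots,L$ and projectors $n_j=|j\rangle\langle j|$. The Hamiltonian $H$ is real, with eigenvalues $E_n$ and real eigenvectors $\psi_n$. The nearest-neighbor hopping amplitude is the unit of energy. Let $\cP X=\sum_jn_jXn_j$ be the diagonal part of a matrix $X$, and put $\cQ=1-\cP$ and $\cA=-i[H,\cdot\,]$. Dephasing with jump operators $n_j$ at rate $\Gamma_1$ has the Liouvillian
\begin{equation}
\LL=\cA-\Gamma_1\cQ ,
\end{equation}
with steady state $\rss=\mathbf I/L$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. In the Hilbert--Schmidt inner product $\cA$ is anti-Hermitian and $\cP\cA\cP=0$. Both $e^{t\LL}$ and $e^{t\LL^\dagger}$ are contractions, and $\LL$ has norm at most $\Lambda=2\|H\|+\Gamma_1$.

In the two-step protocol, dephasing is replaced during a time $\tau_1$ by a bath with steady state $\rth=e^{-H/T}/Z$. The bath is then removed and $\LL$ acts for a time $\tau_2$. We use two baths.

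\emph{Secular bath.} This is the Ohmic dissipator of Ref.~\cite{Song}, which leaves the coupling operator unspecified. We couple each density $n_j$ to its own bath, so that~\cite{Davies}
\begin{gather}
\LL_{\rm sec}\rho=\cA\rho+\Gamma_2\sum_{j,\omega}\gamma(\omega)\Big(A_{j\omega}\rho A_{j\omega}^\dagger-\tfrac12\{A_{j\omega}^\dagger A_{j\omega},\rho\}\Big),\\
A_{j\omega}=\sum_{E_m-E_n=\omega}\psi_n(j)\psi_m(j)\,|\psi_n\rangle\langle\psi_m|,\qquad
\gamma(\omega)=\frac{\eta\,\omega\,e^{-|\omega|/\omega_c}}{1-e^{-\omega/T}},
\end{gather}
with $0<T<\infty$ and $\gamma(0)=\eta T$. Our bounds hold for every $\Gamma_2>0$. The microscopic derivation of $\LL_{\rm sec}$, however, assumes rates smaller than the spacings between Bohr frequencies, and the $A_{j\omega}$ can extend over the whole chain. We therefore also treat a bath that needs no secular approximation.

\emph{Local bath.} Put $\pi_j=\langle j|\rth|j\rangle$ and $|\phi_j\rangle=\rth^{1/2}|j\rangle/\sqrt{\pi_j}$. The jump operators $|\phi_j\rangle\langle j|$ give
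\begin{equation}
\LL_{\rm loc}\rho=\cA\rho+\Gamma_2\Big(\sum_j\rho_{jj}|\phi_j\rangle\langle\phi_j|-\rho\Big).
\end{equation}
This is a generator of heat-bath type~\cite{KB}, and the $\phi_j$ are White's typical thermal states~\cite{White}. The Gibbs state is exactly stationary because $\sum_j\pi_j|\phi_j\rangle\langle\phi_j|=\rth$. Here $T=\infty$ is allowed, and corresponds to dephasing at the rate $\Gamma_2$.

We say that a protocol with generator $\LL_t$ has \emph{speed} $v_*$ if
\begin{equation}\label{eq:speed}
\|\LL_t^\dagger F\|\le v_*\max_j|f_{j+1}-f_j|\qquad\text{for all }F=\sum_jf_jn_j .
\end{equation}
For a bounded nearest-neighbor $H$, $\LL$ has speed $2$. So does $\LL_{\rm loc}$ up to a term $O(\Gamma_2)$, because the Taylor series of $e^{-H/2T}$ shows that $\phi_j$ decays faster than exponentially away from $j$.

\section{Analytical results}

Distances are measured by $\Dtr(\rho,\rho')=\frac12\Tr|\rho-\rho'|$, which does not increase under any of these evolutions. Fix an initial state $\rho_0$ and a tolerance $0<\epsilon<1/4$. The direct time $\td$ is the first time at which $\Dtr(e^{t\LL}\rho_0,\rss)\le\epsilon$. The Pontus time $\tP$ is the smallest $\tau_1+\tau_2$ for which the two-step protocol ends within $\epsilon$ of $\rss$. Positive constants $c$, $C$ and $L_0$ may depend on the potential, the hopping exponent, $\Gamma_1$, $T$, $\eta$ and $\omega_c$. They never depend on $L$, $\epsilon$, $\Gamma_2$ or $\rho_0$.

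The number of slow modes grows with $L$, so a single overlap does not control $\td$. We use instead the cumulative density imbalance
\begin{equation}
\Phi_j=\sum_{i\le j}\Big(\rho_{ii}-\frac1L\Big),\qquad \Delta(\rho)=\max_j|\Phi_j| .
\end{equation}
Cumulative profiles also appear in the strong-dephasing analysis of Ref.~\cite{Nishanth}. A localized state, meaning one with weight $1-o(1)$ on $o(L)$ consecutive sites, has $\Delta\ge\frac12-o(1)$.

The next two lemmas hold for every $H$ with $|H_{j,j+1}|=1$, including long-range ones. For such $H$ and diagonal $F=\sum_jf_jn_j$,
\begin{equation}\label{eq:grad}
\|\cA F\|_2^2=\sum_{i,j}|H_{ij}|^2|f_i-f_j|^2\ge2\sum_j|f_{j+1}-f_j|^2 .
\end{equation}

\begin{lemma}\label{lem:smooth}
For every state $\rho$ and every $t>0$, with $C$ depending only on $\Gamma_1$,
\begin{equation}\label{eq:smooth}
\Dtr(e^{t\LL}\rho,\rss)\le\frac{C\Lambda^2}{\sqrt t}\Big[\sqrt{L\Tr\rho^2}+L\Delta(\rho)\Big].
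\end{equation}
\end{lemma}

\begin{proof}
Let $Y=(i\omega-\LL)X$ with $\omega\neq0$ real. The real part of $\langle X,Y\rangle$ gives $\Gamma_1\|\cQ X\|_2^2\le\|X\|_2\|Y\|_2$. In $\langle\cP X-\cQ X,Y\rangle$ the two cross terms containing $\cA$ add up to a real number. The imaginary part therefore gives
\begin{equation}
|\omega|\,\|X\|_2^2\le\|X\|_2\|Y\|_2+(\Lambda+2|\omega|)\|\cQ X\|_2^2 .
\end{equation}
For $|\omega|\le2\Lambda$ it follows that $\|(i\omega-\LL)^{-1}\|\le\nu/|\omega|$, where $\nu=1+5\Lambda/\Gamma_1$. For larger $|\omega|$ the same bound follows from $\|\LL\|\le\Lambda$.

By a Neumann series, the spectrum lies to the left of the contour $z=i\omega-|\omega|/2\nu$, apart from $z=0$, and the resolvent on the contour is at most $2\nu/|\omega|$. The function $ze^{zt}(z-\LL)^{-1}$ is thus regular at $0$. Integrating it along the contour gives $\|\LL e^{t\LL}\|\le2\nu^2/t$.

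Now let $O$ be Hermitian and $O_t=e^{t\LL^\dagger}O$. Then $\|\LL^\dagger O_t\|_2\le\min(\Lambda,2\nu^2/t)\|O\|_2$. We also have
\begin{equation}
\Gamma_1\|\cQ O_t\|_2^2=-\mathrm{Re}\langle O_t,\LL^\dagger O_t\rangle,\qquad
\cA\cP O_t=\LL^\dagger\cQ O_t-\LL^\dagger O_t .
\end{equation}
Hence $\|\cQ O_t\|_2$ and $\|\cA\cP O_t\|_2$ are both at most $C\Lambda^2t^{-1/2}\|O\|_2$. Writing $o_j$ for the diagonal entries of $O_t$ and summing by parts,
\begin{equation}
\Tr\big[O(e^{t\LL}\rho-\rss)\big]=\Tr[\rho\,\cQ O_t]-\sum_{j<L}(o_{j+1}-o_j)\Phi_j .
\end{equation}
Apply the Cauchy--Schwarz inequality and Eq.~\eqref{eq:grad}. Taking the supremum over $\|O\|\le1$, for which $\|O\|_2\le\sqrt L$, proves the claim.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $F$ be real and diagonal, $g=\|\cA F\|_2$, $\zeta>0$ and $Y=\zeta(\zeta-\LL^\dagger)^{-1}F-F$. Then
\begin{gather}
\|\cQ Y\|_2\le\frac g{\Gamma_1},\qquad\|Y\|_2\le\frac g{2\sqrt{\zeta\Gamma_1}},\qquad
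\|\cA\cP Y\|_2\le g\Big(1+\frac{\zeta+\Lambda}{\Gamma_1}\Big),\label{eq:Y}\\
\|e^{t\LL^\dagger}F-F\|_2\le\tfrac32\,g\sqrt{t/\Gamma_1}.\label{eq:drift}
\end{gather}
\end{lemma}

\begin{proof}
We have $(\zeta-\LL^\dagger)Y=-\cA F$, and the right side is off-diagonal. Pairing with $Y$ gives $\zeta\|Y\|_2^2+\Gamma_1\|\cQ Y\|_2^2\le g\|\cQ Y\|_2$, which implies the first two bounds. The off-diagonal part of the same equation gives the third. For Eq.~\eqref{eq:drift} take $\zeta=1/t$. Since $\LL^\dagger(F+Y)=\zeta Y$, the evolution moves $F+Y$ by at most $\|Y\|_2$, and it moves $Y$ by at most $2\|Y\|_2$.
\end{proof}

\subsection{Mosaic model}

The mosaic chain~\cite{Mosaic} is
\begin{equation}\label{eq:H}
(H\psi)(j)=-\psi(j+1)-\psi(j-1)+v_j\psi(j),\qquad\psi(0)=\psi(L+1)=0,
\end{equation}
with $v_j=2V\cos(2\pi\beta j+\phi)$ on even sites and $v_j=0$ on odd sites. We take $V>0$, any $\phi$, and a Diophantine $\beta$ such as $(\sqrt5-1)/2$. Put $h=2+\sup_j|v_j|$. The eigenvalues of $H$ are simple and lie in $[-h,h]$, so those of $L\rth$ lie between $e^{-2h/T}$ and $e^{2h/T}$.

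Theorem 1.2 of Ref.~\cite{WangCMP} states that the spectrum of the infinite chain in $(-1/V,1/V)$ is purely absolutely continuous for every $\phi$. That statement omits the threshold case in which $1/V$ equals the top of the spectrum, and we omit it as well. The interval does meet the spectrum, because $\psi(j)=\sin(\pi j/2)$ is a bounded solution at $E=0$.

\begin{theorem}\label{thm:main}
For the mosaic chain with $L\ge L_0$ the following hold.
\begin{enumerate}
\item[(a)] Every initial state has $\td\le CL^2\ln(1/\epsilon)$. If $\Delta(\rho_0)\ge2\epsilon$ and $L\ge C\epsilon^{-3}$, then $\td\ge c\,\epsilon^7L^2$.
\item[(b)] With the secular bath, every eigenstate or mixture of eigenstates has
\begin{equation}
\tP\le C\big[\Gamma_2^{-1}\ln(1/\epsilon)+\epsilon^{-2}\big].
\end{equation}
For an arbitrary initial state the same holds with $\ln(L/\epsilon)$ in place of $\ln(1/\epsilon)$.
\item[(c)] With the local bath at $\Gamma_2=1/L$, every initial state has
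\begin{equation}
\tP\le C\big[L\ln(L/\epsilon)+\epsilon^{-2}\big].
\end{equation}
\item[(d)] If $\Delta(\rho_0)\ge2\epsilon$, every protocol of speed $v_*$ needs a time at least $\epsilon^2L/2v_*$.
\end{enumerate}
\end{theorem}

At fixed $\epsilon$ and $\Gamma_2$, parts (a) and (b) give $\td/\tP\ge cL^2$ for localized eigenstates. This order cannot be improved. A generator bounded in trace norm uniformly in $L$, such as $\LL_{\rm sec}$, needs a time at least $c\epsilon$ to reduce the distance from $2\epsilon$ to $\epsilon$, while $\td=O(L^2)$. In particular, an exponential gain like that of Ref.~\cite{SongExp} is impossible under bulk dephasing. Parts (c) and (d) show that a diverging gain survives without the secular approximation, and they fix its order up to a factor $\ln L$. The Hamiltonian is the same in both stages, and neither protocol uses any knowledge of the initial state.

\subsubsection{Direct relaxation in the localized regime}

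We first prove (a) and (d). By Lemma~\ref{lem:smooth}, every state is within $1/4$ of $\rss$ at a time $t_0=CL^2$. Hence $e^{t_0\LL}$ halves the trace norm of every traceless Hermitian matrix. Iteration gives the upper bound in (a).

Suppose now that $\Delta(\rho_0)\ge2\epsilon$. After a reflection if necessary, $\Phi_j\ge2\epsilon$ for some $j$. Let $f_i=1$ for $i\le j$ and $f_i=\max\{0,1-(i-j)/\epsilon L\}$ for $i>j$. Then $F=\sum_if_in_i$ satisfies
\begin{equation}\label{eq:test}
0\le F\le1,\qquad\Tr[F(\rho_0-\rss)]\ge\tfrac32\epsilon,\qquad g^2=\|\cA F\|_2^2\le\frac2{\epsilon L}.
\end{equation}
To reach the tolerance, $\Tr F\rho$ must drop by at least $\epsilon/2$. By Eq.~\eqref{eq:speed} its rate of change is at most $v_*/\epsilon L$. This proves (d).

For the lower bound in (a), use Lemma~\ref{lem:slow} with $\zeta=(\theta L)^{-2}$ and $1/L\le\theta\le1$. The diagonal $y$ of $Y$ obeys the elementary inequality $\max_iy_i^2\le\|y\|_2^2/L+2\|y\|_2\|\nabla y\|_2$, where $\nabla y$ is the sequence of differences $y_{i+1}-y_i$. With Eqs.~\eqref{eq:grad} and \eqref{eq:Y}, this gives
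\begin{equation}
\|Y\|^2\le2\max_iy_i^2+2\|\cQ Y\|_2^2\le Cg^2(1+\theta^2L+\theta L)\le C\theta/\epsilon .
\end{equation}
Choose $\theta=c\epsilon^3$ so that $\|Y\|\le\epsilon/4$. Then
\begin{equation}
\zeta\td+\epsilon\ge\zeta\int_0^\infty e^{-\zeta t}\Dtr(e^{t\LL}\rho_0,\rss)\,dt\ge\Tr[(F+Y)\rho_0]-\Tr[F\rss]\ge\tfrac54\epsilon .
\end{equation}
Thus $\td\ge\epsilon\theta^2L^2/4$, as claimed.

\subsubsection{Relaxation of the thermal state}

We next show that the Gibbs state has imbalance $O(1/L)$. Let $H_{\mathbb Z}$ be the Hamiltonian of the infinite chain. Shifting by $2k$ sites shifts the phase by $4\pi\beta k$, so
\begin{equation}
\langle2k+r|e^{-H_{\mathbb Z}/T}|2k+r\rangle=G_r(\phi+4\pi\beta k),\qquad r=0,1 .
\end{equation}
The functions $G_r$ are periodic and analytic, since $H_{\mathbb Z}$ is a bounded analytic function of $\phi$. Summing a geometric series for each Fourier coefficient $\hat G_r(m)$ gives, for every $n$,
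\begin{equation}
\Big|\sum_{k=1}^n\big[G_r(\phi+4\pi\beta k)-\hat G_r(0)\big]\Big|\le\sum_{m\ne0}\frac{|\hat G_r(m)|}{|\sin2\pi\beta m|}<\infty .
\end{equation}
The series converges because $\beta$ is Diophantine.

The moments $\langle j|H^k|j\rangle$ and $\langle j|H_{\mathbb Z}^k|j\rangle$ agree for $k\le\min(j-1,L-j)$. The boundaries therefore change the diagonal of $e^{-H/T}$ by at most $4\sum_kk(h/T)^k/k!$ in total. Hence $\sum_{i\le j}\langle i|e^{-H/T}|i\rangle=j\bar G+O(1)$ uniformly in $j\le L$, where $\bar G=[\hat G_0(0)+\hat G_1(0)]/2$. Dividing by $Z=L\bar G+O(1)\ge Le^{-h/T}$ gives
\begin{equation}\label{eq:gibbs}
L\Delta(\rth)\le C,\qquad L\Tr\rth^2\le C .
\end{equation}
By Lemma~\ref{lem:smooth}, $\Dtr(e^{t\LL}\rth,\rss)\le C/\sqrt t$ for all $L$. A second stage of length $\tau_2=C\epsilon^{-2}$ thus brings $\rth$ within $\epsilon/2$ of $\rss$.

\subsubsection{Preparation through the extended states}

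It remains to bound the time needed to come within $\epsilon/2$ of $\rth$. The following result is not restricted to quasiperiodic potentials.

\begin{theorem}\label{thm:prep}
Let $v_1,v_2,\dots$ be any bounded real potential for which the half-line operator \eqref{eq:H} has nonempty absolutely continuous spectrum. Let $\rho_{\rm c}$ be the part of $\rho_0$ that is off-diagonal in the eigenbasis of $H$. For $L\ge L_0$,
\begin{align}
\Dtr(e^{t\LL_{\rm sec}}\rho_0,\rth)&\le C\big(1+\sqrt L\,\|\rho_{\rm c}\|_2\big)e^{-c\Gamma_2t},\label{eq:sec}\\
\Dtr(e^{t\LL_{\rm loc}}\rho_0,\rth)&\le C\sqrt L\,e^{-ct/L}\qquad(\Gamma_2=1/L).\label{eq:loc}
\end{align}
\end{theorem}

The mosaic chain satisfies the hypothesis. Cutting one bond is a finite-rank perturbation, so at least one of the two half-lines has absolutely continuous spectrum. Last and Simon~\cite{LastSimon} proved that the absolutely continuous spectrum of a half-line operator is inherited by both half-lines of any limit of its translates. An almost periodic potential is a limit of its own translates in either direction, so both half-lines qualify. Parts (b) and (c) of Theorem~\ref{thm:main} then follow from Theorem~\ref{thm:prep}, Eq.~\eqref{eq:gibbs} and the triangle inequality.

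To prove Theorem~\ref{thm:prep} we use the transfer matrices
\begin{equation}
M_k(z)=B_k\cdots B_1,\qquad B_k=\begin{pmatrix}v_k-z&-1\\1&0\end{pmatrix},\qquad M_0=\mathbf I .
\end{equation}
They have unit determinant, so $\|M_k^{-1}\|=\|M_k\|$. Let $u_k(z)$ be the solution with $u_0=0$ and $u_1=1$. Then $(u_{k+1},u_k)$ is the first column of $M_k$, and
\begin{equation}\label{eq:u}
\|M_k\|^{-2}\le|u_k|^2+|u_{k+1}|^2\le\|M_k\|^2 .
\end{equation}
For two sites $i,j$ put $N(z)=\|M_i\|^2+\|M_j\|^2+\|M_L\|^2+L^{-1}\sum_{k<L}\|M_k\|^2$.

\begin{lemma}[After Refs.~\cite{LastSimon,ALS}]\label{lem:transfer}
There are constants $s_0,R>0$ with the following property. For all $L,i,j$ there is a set $\Sigma\subset[-h,h]$ of Lebesgue measure at least $s_0$ on which $N(E)\le R$. If $E\in\Sigma$ and $|z-E|\le b/L$, then $N(z)\le Re^{2bR}$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ be the spectral measures of the end site for the half-lines starting at sites $1$ and $2$. Their Borel transforms satisfy $m=(v_1-z-m')^{-1}$, so $\mathrm{Im}\,m=|m|^2\,\mathrm{Im}\,m'$ almost everywhere on the real axis. Hence both measures have density at least some $\delta_0>0$ on a set $\Sigma_0$ of positive measure.

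Up to sign, the nonzero entries in the first column of $M_k$ are orthonormal polynomials for $\mu$, and those in the second column are orthonormal polynomials for $\mu'$. Thus $\int_{\Sigma_0}\|M_k\|^2dE\le4/\delta_0$ for all $k$. Markov's inequality gives the first claim, with $s_0=|\Sigma_0|/2$.

For the second claim, note that $B_k(z)=B_k(E)[\mathbf I+(z-E)e_{21}]$, where $e_{21}$ is a matrix unit. Therefore $M_k(E)^{-1}M_k(z)$ is the ordered product of the factors $\mathbf I+(z-E)M_l(E)^{-1}e_{21}M_l(E)$ with $l<k$. Its norm is at most $e^{|z-E|LR}$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:sec}]
The generator commutes with $\cA$ and the spectrum is simple, so populations and coherences evolve separately. The populations form a Markov chain with rates
\begin{equation}
W_{m\to n}=\Gamma_2\gamma(E_m-E_n)K_{mn},\qquad K_{mn}=\sum_i\psi_m(i)^2\psi_n(i)^2 .
\end{equation}
The matrix $K$ is symmetric and stochastic, and $0<\gamma_-\le\gamma\le\gamma_+$ on $[-2h,2h]$. We show that any two eigenstates are connected in two jumps:
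\begin{equation}\label{eq:doeblin}
(K^2)_{mm'}\ge c/L\qquad\text{for all }m,m' .
\end{equation}

\emph{Step 1: nodes cannot suppress the overlaps.} Put $p_k=\psi_m(k)\psi_n(k)$ and $d_m=v_{i+1}-E_m$, and define $\xi_1=d_n\psi_m(i)\psi_n(i+1)$ and $\xi_2=d_m\psi_m(i+1)\psi_n(i)$. For $i<L$, multiplying the two eigenvalue equations at site $i+1$ gives
\begin{equation}
\xi_1+\xi_2=p_i+d_md_np_{i+1}-p_{i+2},\qquad\xi_1\xi_2=d_md_np_ip_{i+1}.
\end{equation}
Hence $\xi_1^2\le(\xi_1+\xi_2)^2-2\xi_1\xi_2\le C(p_i^2+p_{i+1}^2+p_{i+2}^2)$. For $i=L$ we have $\xi_1=0$. Summing over $i$,
\begin{equation}\label{eq:overlap}
K_{mn}\ge c\sum_i\psi_m(i)^2\,\Xi_n(i),\qquad\Xi_n(i)=\psi_n(i)^2+(v_{i+1}-E_n)^2\psi_n(i+1)^2 .
\end{equation}

\emph{Step 2: every $E\in\Sigma$ is close to an eigenvalue.} Fix $i,j$ and take $\Sigma$ from Lemma~\ref{lem:transfer}. With $\chi_k=1-k/(L+1)$, the vector $\chi_ku_k(E)$ satisfies the boundary conditions, and
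\begin{equation}
[(H-E)\chi u]_k=\frac{u_{k+1}-u_{k-1}}{L+1}.
\end{equation}
By Eq.~\eqref{eq:u}, $\|(H-E)\chi u\|^2\le4R/L$. For $\ell=\lfloor(L+1)/2\rfloor$, Eq.~\eqref{eq:u} and the Cauchy--Schwarz inequality give
\begin{equation}
\|\chi u\|^2\ge\frac18\sum_{k<\ell}\|M_k\|^{-2}\ge\frac{\ell^2}{8LR}\ge\frac L{32R}.
\end{equation}
So $H$ has an eigenvalue within $b/L$ of $E$, where $b=12R$.

\emph{Step 3: many eigenstates reach both $i$ and $j$.} Let $\delta=s_0/16$, and remove from $\Sigma$ the energies within $2\delta$ of $v_{i+1}$ or $v_{j+1}$. A set of measure at least $s_0/2$ remains. By Step 2, at least $s_0L/4b$ eigenvalues lie within $b/L$ of it. For $L\ge b/\delta$, each of them is at distance at least $\delta$ from $v_{i+1}$ and $v_{j+1}$, and satisfies $N(E_n)\le R'=Re^{2bR}$.

The corresponding eigenvector is $u/\|u\|$ with $\|u\|^2\le LR'$. Equation~\eqref{eq:u} then shows that $\Xi_n(i)$ and $\Xi_n(j)$ are at least $\min(1,\delta^2)/(LR'^2)$. Thus $\sum_n\Xi_n(i)\Xi_n(j)\ge c/L$ for all $i,j$. Inserting Eq.~\eqref{eq:overlap} twice into $\sum_nK_{mn}K_{m'n}$ proves Eq.~\eqref{eq:doeblin}.

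\emph{Step 4: populations.} The transition matrix at time $s$ is entrywise at least $\frac12(\Gamma_2\gamma_-s)^2e^{-\Gamma_2\gamma_+s}K^2$. At $s=1/\Gamma_2\gamma_+$ all its entries are therefore at least $c/L$. By Doeblin's argument, each such interval contracts the total variation distance by a factor $1-c$. This gives the first term of Eq.~\eqref{eq:sec}.

\emph{Step 5: coherences.} No assumption on degeneracies of Bohr frequencies is needed. For an observable $X$ evolving under $\LL_{\rm sec}^\dagger$, stationarity of $\rth$ gives
\begin{equation}\label{eq:dirichlet}
\frac d{dt}\Tr[\rth X^\dagger X]=-\Gamma_2\sum_{j,\omega}\gamma(\omega)\Tr\big(\rth[A_{j\omega},X]^\dagger[A_{j\omega},X]\big).
\end{equation}
Let $X_\omega$ be the component of $X$ at Bohr frequency $\omega$. Averaging $\sum_j\|[e^{iHs}n_je^{-iHs},X]\|_2^2$ over all $s$ shows that
\begin{equation}
\sum_{j,\omega}\|[A_{j\omega},X]\|_2^2=2\sum_\omega\|\cQ X_\omega\|_2^2 .
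\end{equation}
Because $H$ is real, the transpose $X_\omega^{\mathsf T}$ has frequency $-\omega$. For $\omega\neq0$ it is orthogonal to $X_\omega$ and has the same diagonal in the site basis. Hence $4\|\cP X_\omega\|_2^2\le\|X_\omega+X_\omega^{\mathsf T}\|_2^2=2\|X_\omega\|_2^2$, that is, $2\|\cQ X_\omega\|_2^2\ge\|X_\omega\|_2^2$.

The eigenvalues of $L\rth$ are bounded above and below, so Eq.~\eqref{eq:dirichlet} yields $\|X(t)\|_2\le Ce^{-c\Gamma_2t}\|X\|_2$ whenever $X_0=0$. By duality, $\Tr|e^{t\LL_{\rm sec}}\rho_{\rm c}|\le C\sqrt L\,\|\rho_{\rm c}\|_2e^{-c\Gamma_2t}$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:loc}]
Let $k_s(i,j)=|\langle j|e^{-iHs}|\phi_i\rangle|^2$. This matrix is stochastic, and $\pi_ik_s(i,j)$ is symmetric because $H$ is real. So $k_s$ is a self-adjoint contraction on the functions with $\sum_j\pi_jf_j=0$, in the norm $\|f\|_\pi^2=\sum_j\pi_j|f_j|^2$. Write $\mathbb E$ for the average over the waiting time $s$, with density $\Gamma_2e^{-\Gamma_2s}$.

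\emph{Step 1: one flight crosses the chain.} By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\mathbb E\,k_s(i,j)=\frac1{2\pi L}\int\big|\langle j|(H-z)^{-1}|\phi_i\rangle\big|^2dE,\qquad z=E+\frac{\mathrm i}{2L}.
\end{equation}
Consider first the symmetric matrix $G_{ij}=\langle i|(H-z)^{-1}|j\rangle$. For $i\le j$ it equals $u_iw_j/u_{L+1}$, where $w$ is the solution with $w_{L+1}=0$ and $w_L=1$. The pair $(w_{j+1},w_j)$ is the image of $(0,1)$ under $M_jM_L^{-1}$. For $E\in\Sigma$, Lemma~\ref{lem:transfer} therefore gives
\begin{equation}
|u_{L+1}|\le C,\qquad|u_i|^2+|u_{i+1}|^2\ge c,\qquad|w_j|^2+|w_{j+1}|^2\ge c .
\end{equation}

The ratios $u_{i-1}/u_i$ and $w_{j+1}/w_j$ are end-site Green functions of the subchains $[1,i-1]$ and $[j+1,L]$, or zero if the subchain is empty. They are thus Borel transforms of probability measures. Such a transform obeys the weak-type bound $|\{E:|m(z)|>y\}|\le C/y$ with an absolute constant, at any fixed $\mathrm{Im}\,z>0$~\cite{Loomis}. So both ratios are bounded by a constant on a subset of $\Sigma$ of measure at least $s_0/2$. Since $u_{i+1}=(v_i-z)u_i-u_{i-1}$, we obtain $|u_i|,|w_j|\ge c$ there, and hence $|G_{ij}|\ge c$.

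To pass from $|i\rangle$ to $|\phi_i\rangle$, write $e^{-H/2T}(H-z)^{-1}=e^{-z/2T}(H-z)^{-1}+q_z(H)$. The function $q_z(x)=(e^{-x/2T}-e^{-z/2T})/(x-z)$ is entire. Cauchy's estimate bounds its Taylor coefficients by $C(2h)^{-k}$, uniformly for $|z|\le h+1$. Hence $|\langle j|q_z(H)|i\rangle|\le C2^{-|i-j|}$. By Eq.~\eqref{eq:planch} there is a constant $r$ such that
\begin{equation}
\mathbb E\,k_s(i,j)\ge c/L\qquad\text{whenever }|i-j|\ge r .
\end{equation}

\emph{Step 2: contraction at every frequency.} Let $f$ have mean zero and $\|f\|_\pi=1$. Then $\sum_{i,j}|f_i-f_j|^2\ge cL^2$, and the pairs with $|i-j|<r$ contribute at most $CL$. Put $a(s)=\langle f,k_sf\rangle_\pi\in[-1,1]$. For $L\ge L_0$ there is a constant $0<\kappa\le1$ with
\begin{equation}
1-\mathbb E\,a=\tfrac12\sum_{i,j}\pi_i\,\mathbb E\,k_s(i,j)\,|f_i-f_j|^2\ge\kappa .
\end{equation}
With $y=\omega^2/\Gamma_2^2$ we have $\mathbb E(1-\cos\omega s)\le y$ and $\mathbb E|\cos\omega s|\le1-\frac12\mathbb E\sin^2\omega s=1-y/(1+4y)$. Using the first bound for $y\le\kappa/2$ and the second otherwise, we find $\mathbb E[a(s)\cos\omega s]\le1-\kappa/6$. For $\alpha=\kappa\Gamma_2/24$ we have $\mathbb E(e^{\alpha s}-1)\le\kappa/12$, so
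\begin{equation}\label{eq:freq}
\mathrm{Re}\,\mathbb E\big[e^{(\alpha-\mathrm i\omega)s}\langle f,k_sf\rangle_\pi\big]\le1-\kappa/12\qquad\text{for all real }\omega .
\end{equation}

\emph{Step 3: renewal.} Define the mean-zero function $f_j(t)=\rho_{jj}(t)/\pi_j-1$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\rho(t)-\rth=e^{-\Gamma_2t}e^{t\cA}(\rho_0-\rth)+\Gamma_2\int_0^te^{-\Gamma_2s}\sum_i\pi_if_i(t-s)\,e^{s\cA}\big(|\phi_i\rangle\langle\phi_i|\big)ds .
\end{equation}
Its diagonal is $f(t)=e^{-\Gamma_2t}f^0(t)+\Gamma_2\int_0^te^{-\Gamma_2s}k_sf(t-s)\,ds$. Here $f^0$ belongs to the purely unitary evolution, and $\|f^0(t)\|_\pi^2\le1/\min_j\pi_j\le CL$.

Let $\tilde f(t)=e^{\alpha t}f(t)$ on a finite interval $[0,t_1]$ and $\tilde f=0$ elsewhere. Multiply the diagonal equation by $e^{\alpha t}$, pair it with $\tilde f$, and integrate over $t$. By Plancherel's theorem and Eq.~\eqref{eq:freq}, the convolution term contributes at most $(1-\kappa/12)\int\|\tilde f\|_\pi^2dt$. Therefore
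\begin{equation}
\int_0^{t_1}e^{2\alpha t}\|f(t)\|_\pi^2\,dt\le\Big(\frac{12}\kappa\Big)^2\int_0^\infty e^{-2(\Gamma_2-\alpha)t}\|f^0(t)\|_\pi^2\,dt\le\frac{CL}{\Gamma_2}.
\end{equation}
The trace norm of Eq.~\eqref{eq:duhamel} is at most $2e^{-\Gamma_2t}+\Gamma_2\int_0^te^{-\Gamma_2s}\|f(t-s)\|_\pi\,ds$. By the Cauchy--Schwarz inequality this is at most $C\sqrt L\,e^{-\alpha t}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The argument also applies to the clean chain $V=0$, for example from a site-localized state. The potential is needed only to make the slowly relaxing initial state an \emph{eigenstate}.

\subsubsection{Extended regime}

The upper bounds in Theorem~\ref{thm:main} include extended eigenstates. The lower bound on $\td$ need not apply to them, since they can have $\Delta\to0$. A gain that grows with $L$ nevertheless appears at small tolerance.

\begin{proposition}\label{prop:ext}
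Let $L\ge L_0$, and let $\rho_0$ be any state with nonzero overlap with a slowest decay mode of $\LL$. The local bath with $T=\infty$ and $\Gamma_2=1/L$ gives $\liminf_{\epsilon\to0}\td/\tP\ge cL$.
\end{proposition}

\begin{proof}
We first bound the Liouvillian gap. For $0\le y\le\Gamma_1/2$ put $s=\Gamma_1-y$, and consider $\Gamma_1\cP(s-\cA)^{-1}\cP$ on traceless diagonal matrices. It is real and symmetric, with kernel $\Gamma_1\int_0^\infty e^{-st}|\langle i|e^{-iHt}|j\rangle|^2dt$. At $y=0$ this kernel is stochastic, so the top eigenvalue is at most $1$.

The centered position operator $x=\sum_j[j-(L+1)/2]\,n_j$ has $\sigma=\|\cA x\|_2^2/\|x\|_2^2=24/[L(L+1)]$. By Jensen's inequality its Rayleigh quotient is at least $\Gamma_1s/(s^2+\sigma)$, which is at least $1$ at $y=2\sigma/\Gamma_1$. By continuity, there are $y\le48/\Gamma_1L^2$ and an eigenvector $F$ with eigenvalue $1$. Then $X=(s-\cA)^{-1}F$ is traceless and satisfies $\LL X=-yX$. Lemma~\ref{lem:smooth} excludes $y=0$, so the gap is at most $48/\Gamma_1L^2$.

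A nonzero overlap with a slowest left eigenmode now implies $\liminf_{\epsilon\to0}\td/\ln(1/\epsilon)\ge\Gamma_1L^2/48$. At $T=\infty$ we have $\rth=\rss$, so Eq.~\eqref{eq:loc} gives $\tP\le CL\ln(L/\epsilon)$.
\end{proof}

At $T=\infty$ the first stage does all the work. By continuity in $T$, a gain of the same order holds at sufficiently high finite temperature, for each fixed $L$ and small $\epsilon$.

\subsubsection{Role of the mobility edge}

Finally, we show that delocalized eigenstates are necessary for the secular protocol to change the scaling. Call a state \emph{off-center} if $|\Tr x\rho_0|\ge2\epsilon L$. To reach the tolerance, its mean position must move by at least $\epsilon L$. Let $x(t)$ be the Heisenberg evolution of $x$ under a given protocol. In any orthonormal family of off-center states, the number that have relaxed by time $t$ then satisfies
\begin{equation}\label{eq:count}
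N_{\rm rel}\le\frac{\|x(t)-x\|_2^2}{\epsilon^2L^2}.
\end{equation}

\begin{proposition}\label{prop:nogo}
For the chain \eqref{eq:H} with any bounded potential, let $\xi^2$ be the position variance of the eigenstates, averaged over the spectrum. The secular protocol satisfies
\begin{equation}
\frac{N_{\rm rel}}L\le C\,\frac{\tau_2+\xi^2(1+\Gamma_2\tau_1)}{\epsilon^2L^2}.
\end{equation}
\end{proposition}

\begin{proof}
By Eq.~\eqref{eq:drift}, the second stage moves $x$ by at most $C\sqrt{L\tau_2}$ in Hilbert--Schmidt norm. By Eq.~\eqref{eq:dirichlet}, the first stage increases such norms by at most a constant factor. The part of $x$ that is off-diagonal in energy has squared norm $L\xi^2$.

The diagonal part $\bar x_n=\langle\psi_n|x|\psi_n\rangle$ evolves under the reversible chain $W$. For a reversible chain, the mean square change of a function during $\tau_1$ is at most $\tau_1$ times its Dirichlet form, since $(1-e^{-u})^2\le u$. The squared Hilbert--Schmidt change of the diagonal part is thus at most $C\Gamma_2\tau_1\sum_{m,n}K_{mn}(\bar x_m-\bar x_n)^2$. Inserting $(\bar x_m-\bar x_n)^2\le2(\bar x_m-x_{ii})^2+2(\bar x_n-x_{ii})^2$ into the definition of $K$ bounds this sum by $4L\xi^2$. Now apply Eq.~\eqref{eq:count}.
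\end{proof}

If all eigenstates are uniformly localized, then $\xi=O(1)$. At fixed $\Gamma_2$, relaxing a finite fraction of $L$ off-center eigenstates then takes a time of order at least $L^2$, just as on the direct route. With a mobility edge the same states relax in a bounded time, however narrow the absolutely continuous part of the spectrum is.

\subsection{Power-law hopping model}

We now take the target Hamiltonian to be the open chain~\cite{Deng}
\begin{equation}
H=-\sum_{i\ne j}\frac{|i\rangle\langle j|}{|i-j|^a}+V\sum_j\cos(2\pi\beta j+\phi)\,n_j,\qquad a\ge1 .
\end{equation}
Here $\Lambda\le C$ for $a>1$, and $\Lambda\le C\ln L$ for the value $a=1$ studied in Ref.~\cite{Song}. Define
\begin{equation}
t_a=\frac{L^2}{\sum_{r<L}r^{2-2a}}\asymp
\begin{cases}L^2,&a>3/2,\\L^2/\ln L,&a=3/2,\\L^{2a-1},&1\le a<3/2 .\end{cases}
\end{equation}
In this subsection the first stage uses an auxiliary nearest-neighbor Hamiltonian, either the clean chain or the mosaic chain, together with its bath.

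\begin{theorem}\label{thm:long}
Under direct evolution, at most $CL\,t/(\epsilon^2t_a)$ members of any orthonormal family of off-center states have relaxed by time $t$. For $L\ge L_0$, the two-step protocol from every initial state has
\begin{equation}
\tP\le C\big[\Gamma_2^{-1}\ln(L/\epsilon)+\Lambda^4\epsilon^{-2}\big].
\end{equation}
This holds for the secular bath at any $\Gamma_2$ and for the local bath at $\Gamma_2=1/L$.
\end{theorem}

\begin{proof}
We have $\|\cA x\|_2^2=\sum_{i\neq j}|i-j|^{2-2a}\le2L^3/t_a$. Equations~\eqref{eq:drift} and \eqref{eq:count} give the first claim. Theorem~\ref{thm:prep} bounds the time needed to prepare the Gibbs state of the auxiliary chain. That state satisfies Eq.~\eqref{eq:gibbs}. Lemma~\ref{lem:smooth}, applied with the long-range Hamiltonian, then shows that $\tau_2=C\Lambda^4\epsilon^{-2}$ suffices.
\end{proof}

For instance, most of the $(1-4\epsilon)L+O(1)$ off-center site states need a direct time at least of order $t_a$. At fixed $\epsilon$ and $\Gamma_2$, the secular protocol needs $O(\ln L)$ for $a>1$ and $O(\ln^4L)$ for $a=1$. The local protocol needs $O(L\ln L)$, which is $o(t_a)$ for every $a>1$. Temporarily removing the long bonds and weakening the dissipation therefore speeds up relaxation by a diverging factor.

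\section{Conclusion and outlook}

We have proved that the Pontus--Mpemba effect in dephased quasiperiodic chains changes how the relaxation time scales with the system size. For localized eigenstates of the mosaic chain, the direct time is of order $L^2$. A thermal detour reduces it to a constant in the secular description, and to $O(L\ln L)$ with a quasi-local bath. The first result is optimal in order, and the second is optimal up to a logarithm.

Each stage has its own mechanism. Absolutely continuous spectrum connects all eigenstates in two bath-induced jumps, which makes preparation fast. Equidistribution of the quasiperiodic phase leaves the Gibbs state with an imbalance $O(1/L)$, which makes the second stage fast.

The results concern one particle, and the constants are not optimized, so we make no quantitative claim about the sizes simulated in Ref.~\cite{Song}. We do not know whether the logarithm for the local bath can be removed. For power-law hopping we have used an auxiliary Hamiltonian, and a proof that keeps the long-range quasiperiodic Hamiltonian in both stages remains open. So does the extension to finite particle density and interactions.

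\end{document}
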